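\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}

\title[Top cohomology of mapping class groups]{The top cohomology of nonorientable, Prym and spin mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

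\begin{document}

\begin{abstract}
For a closed nonorientable surface of genus $g\geq 3$, we show that the mapping class group and its twist subgroup have no rational cohomology in degree $2g-5$, their virtual cohomological dimension. We prove the same for the moduli spaces of Prym curves and of spin curves in degree $4g-5$. Both results come from one computation of integral coinvariants of the Steinberg module.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected surface of negative Euler characteristic, and let $\Mod(S)$ be its mapping class group. If $S$ is orientable of genus $g$, then $\Mod(S)$ has virtual cohomological dimension $4g-5$ by a theorem of Harer \cite{Harer}, and its rational cohomology is that of the moduli space $\cM_g$. If $S=N_g$ is the connected sum of $g$ projective planes, then $\Mod(S)$ has virtual cohomological dimension $2g-5$ by a theorem of Ivanov \cite{Ivanov}. Its rational cohomology is that of the moduli space of real curves of genus $g-1$ without real points.

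In this paper, we ask whether there is any rational cohomology in this top degree. Church--Farb--Putman \cite{CFP} and Morita--Sakasai--Suzuki \cite{MSS} proved that $H^{4g-5}(\cM_g,\bbQ)=0$, a result also obtained by Harer. In the other direction, Fullarton--Putman \cite{FP} showed that the top cohomology becomes very large once a full level $\ell$ structure is imposed, already for $\ell=2$. To our knowledge, the question has remained open for nonorientable surfaces. The same is true of the classical covers lying between $\cM_g$ and its level $2$ cover: the space $\cR_g$ of Prym curves (curves with a connected \'etale double cover), and the spaces $\cS_g^+$ and $\cS_g^-$ of even and odd spin curves. Our main result settles all of these cases.

\begin{thm}\label{thm:consequences}
Write $\cT_g\subseteq\Mod(N_g)$ for the subgroup generated by Dehn twists.
\begin{enumerate}
\item For every $g\geq 3$,
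$$H^{2g-5}(\Mod(N_g),\bbQ)=H^{2g-5}(\cT_g,\bbQ)=0.$$
\item For every $g\geq 2$,
$$H^{4g-5}(\cR_g,\bbQ)=H^{4g-5}(\cS_g^+,\bbQ)=H^{4g-5}(\cS_g^-,\bbQ)=0.$$
\end{enumerate}
\end{thm}

The two parts are consequences of a single integral statement. To formulate it, put $n=2-\chi(S)\geq 3$, so that the virtual cohomological dimension is $2n-5$ in either case. Fix a point $p\in S$ and a nonzero class $t\in H_1(S,\bbF_2)$. If $S$ is orientable then $t$ is arbitrary. If $S$ is nonorientable, we take $t$ to be Poincar\'e dual to $w_1(S)$. Let $\Gamma_t\subseteq\Mod(S,p)$ be the stabilizer of $t$. In the nonorientable case this is the whole group.

\begin{defn}
Let $\cA$ be the complex of arcs in $S$ based at $p$, and let $\cA_\infty$ be the subcomplex of arc systems that do not cut $S$ into discs. The \emph{Steinberg module} is the $\Mod(S,p)$ module $\St:=H_{n-1}(\cA,\cA_\infty;\bbZ)$.

We call an arc \emph{distinguished} if its homology class is $t$. We write $K_t\subseteq\Gamma_t$ for the subgroup generated by the Dehn twists about two-sided curves that are disjoint from some distinguished arc.
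\end{defn}

\begin{rmk}
For orientable $S$, this is the usual Steinberg module, the reduced homology of the curve complex \cite{Harer}. Broaddus \cite{Broaddus} described it by chord diagrams, and proved that it is cyclic over the full mapping class group.
\end{rmk}

\begin{thm}\label{mainthm}
Set $d(n)=\ell$ if $n=2\ell^r$ for a prime $\ell$ and some $r\geq 1$, and set $d(n)=1$ otherwise.
\begin{enumerate}
\item $\St$ is a cyclic $\bbZ\Gamma_t$ module.
\item $H_0(K_t,\St)$ is annihilated by $d(n)$.
\item $H_0(\Gamma_t,\St)\cong\bbZ/d(n)$.
\end{enumerate}
\end{thm}

As in \cite{CFP} and \cite{MSS}, the proof works with chord diagrams, and simplifies them until the chords form a chain. For the full mapping class group of an orientable surface, there is only one such chain. In our setting each chord carries one further bit, its intersection number with $t$, and the same reduction leaves exponentially many generators.

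We remove this difficulty in \S\ref{sec:reduction}. Each new link of a chain can be placed at either end of the part of the diagram that has not yet been simplified. By choosing the end according to the bit, we arrange that $t$ is represented by a single diagonal. Cutting along this diagonal leaves an orientable surface with no extra structure, where one generator suffices. In \S\ref{sec:flags} we construct an invariant which determines the order of this generator. It is a signed count of flags of nondegenerate subspaces of $H_1(S,\bbF_2)$.

Finally, we note that the degree in part (2) of Theorem \ref{thm:consequences} cannot be lowered for $g=3$, $g=5$ or $g\geq 7$. In these genera $H^{4g-6}(\cM_g,\bbQ)$ is nonzero by Chan--Galatius--Payne \cite{CGP}, and it injects into the cohomology of every finite cover.

\subsection{Notation and Conventions}
Mapping classes of an orientable surface are required to preserve the orientation. We write $H=H_1(S,\bbF_2)$, which has dimension $n$, and $x\cdot y$ for the intersection form. Thus $x\cdot x=0$ if $S$ is orientable, and $x\cdot x=x\cdot t$ if it is not. We use the same symbol for an arc or a closed curve and for its class in $H$.

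\section{Background on arc complexes and presentation of $\St$}

An \emph{arc} is an isotopy class of simple loops based at $p$ that do not bound a disc. An \emph{arc system} is a set of distinct arcs with representatives that meet only at $p$. The arc systems are the simplices of $\cA$. A system \emph{fills} if all of its complementary regions are open discs. We regard these regions as polygons, so that every arc gives rise to two \emph{sides}. A collection of simple loops which meet only at $p$ and cut $S$ into polygons is an arc system exactly when every polygon has at least three sides. By Euler characteristic, a filling system with $k$ polygons has $n+k-1$ arcs.

\subsection{Duality}
We will use the following form of the ideal triangulation of Teichm\"uller space.

\begin{prop}\label{prop:teich}
The space $\cA-\cA_\infty$ is $\Mod(S,p)$ equivariantly homeomorphic to $\Teich(S,p)$, an open cell of dimension $3n-4$.
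\end{prop}
\begin{proof}
For an orientable surface with $k$ marked points, the space of projectively weighted filling arc systems is homeomorphic to the product of Teichm\"uller space with a simplex of dimension $k-1$ \cite{Harer,Penner,BE}. The construction in \cite{BE} is canonical in the hyperbolic metric, so it is also equivariant for homeomorphisms that reverse the orientation or permute the marked points. Taking $k=1$ gives the orientable case.

If $S$ is nonorientable, apply this to the orientation double cover, marked at the two preimages of $p$, and take the fixed points of the deck involution. On one side we obtain $\Teich(S,p)$ times the midpoint of the simplex. On the other side we obtain the invariant weighted filling systems. Realize such a system by geodesics for an invariant metric. The involution has no fixed point, so it preserves no arc and no polygon. Hence the invariant systems are exactly the preimages of the filling systems of $S$.
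\end{proof}

For a subgroup $G\subseteq\Mod(S)$, let $\tilde G\subseteq\Mod(S,p)$ consist of the classes that map into $G$ and preserve the local orientation at $p$.

\begin{prop}\label{prop:duality}
Let $G\subseteq\Mod(S)$ be a finite index subgroup that preserves the orientation of $\Teich(S)$. Then $H^{2n-5}(G,\bbQ)$ is a quotient of $H_0(\tilde G,\St)\otimes\bbQ$.
\end{prop}
\begin{proof}
The map $\Teich(S,p)\to\Teich(S)$ is a fiber bundle whose fiber is the universal cover of $S$. The group $\tilde G$ preserves the orientations of the base and of the fibers, so it preserves the orientation of $\Teich(S,p)$. It acts properly, with finitely many orbits of open simplices. By Proposition \ref{prop:teich} and Poincar\'e duality for the oriented orbifold $\Teich(S,p)/\tilde G$,
$$H^{2n-3}(\tilde G,\bbQ)\cong H_{n-1}\big(C_*(\cA,\cA_\infty;\bbQ)_{\tilde G}\big).$$
The relative chain complex vanishes below degree $n-1$, so the right hand side is $H_0(\tilde G,\St)\otimes\bbQ$.

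The kernel of $\Mod(S,p)\to\Mod(S)$ is the point pushing subgroup $\pi_1(S,p)$, and pushing $p$ around a loop reverses the local orientation exactly when the loop is one-sided (see \cite{FM,Korkmaz}). Therefore $\tilde G\to G$ is surjective, and its kernel is $\pi_1(F)$, where $F$ is either $S$ or its orientation double cover. The corresponding $F$ bundle $q:B\tilde G\to BG$ is oriented. If $\varepsilon$ is its vertical Euler class, then $q_!(\varepsilon\cup q^*x)=\chi(F)x$. Since $\chi(F)\neq0$, the map $q_!:H^{2n-3}(\tilde G,\bbQ)\to H^{2n-5}(G,\bbQ)$ is surjective.
\end{proof}

\subsection{Cut systems}\label{subsec:cut}

\begin{defn}
A \emph{cut system} is a filling system $A$ with $n$ arcs. Its complement is a single $2n$-gon. Reading the labels of the sides, starting at some corner and in some direction, we obtain a \emph{word} for $A$, in which each arc occurs twice. We do not record the directions of the sides.

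We say that $A$ is \emph{split} if it has a word $uv$, with $u$ and $v$ nonempty, such that no arc occurs in both $u$ and $v$.
\end{defn}

Let $uv$ be a word for $A$, where $u$ and $v$ both have length $\geq2$. Let $e$ be the diagonal of the polygon separating $u$ from $v$. Then $A\cup e$ is a filling system with two polygons, and every filling system with $n+1$ arcs arises in this way. We say that $y\in A$ \emph{straddles} $e$ if it occurs in both $u$ and $v$. In $H$ we have
\begin{equation}\label{eq:class}
e=\sum_{y\text{ straddles }e}y.
\end{equation}

For $y\in A$, let $A_y$ be the system obtained by replacing $y$ with $e$. It fills if and only if $y$ straddles $e$. In that case its polygon is obtained by gluing the two halves along $y$. So a word for $A_y$ is obtained from $ev$ by substituting, for the letter $y$ in $v$, a word made up of $e$ and the letters of $u$ other than $y$.

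If $A$ is ordered, we order $A_y$ by putting $e$ in the position of $y$. The simplicial boundary formula now gives the following presentation, which is that of \cite{Broaddus} in the orientable case.

\begin{prop}\label{prop:presentation}
The group $\St$ is generated by symbols $[A]$ for ordered cut systems $A$. The relations are that $[A]$ is alternating in the order, and that for every diagonal $e$ as above
\begin{equation}\label{eq:relation}
[A]=\sum_{y\text{ straddles }e}[A_y].
\end{equation}
In particular, $[A]=0$ if $A$ is split.
\end{prop}

The arcs of a cut system $A$ form a basis of $H$. For $a\in A$, the \emph{chord} $a^*$ is the closed curve obtained from a segment in the polygon that joins the two sides labelled $a$ at their midpoints. The chords form the dual basis of $H$ for the intersection form. For $a\neq b$, we have $a^*\cdot b^*=1$ if and only if the occurrences of $a$ and $b$ alternate in the word.

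\begin{defn}
An arc $a\in A$ is \emph{odd} if $a^*\cdot t=1$, and \emph{even} otherwise. Equivalently, $t$ is the sum of the odd arcs.
\end{defn}

By \eqref{eq:class}, an arc that does not straddle $e$ has the same parity in $A$ and in each of the cut systems $A_y$.

\section{Reduction to chains}\label{sec:reduction}

\subsection{Producing a distinguished arc}

\begin{prop}\label{prop:fold}
The group $\St$ is generated by the cut systems that contain a distinguished arc.
\end{prop}
\begin{proof}
For $1\leq k\leq n$, say that a cut system is at \emph{stage $k$} if it has a word
$$L\,u\,x\,v\,R,$$
where $x$ is a single letter and the following hold:
\begin{enumerate}
\item the letters of $L$ and $R$ together consist of one occurrence of $x$, and both occurrences of $k-1$ other arcs;
\item each of these $k-1$ arcs is odd if and only if it occurs in both $L$ and $R$.
\end{enumerate}
Every cut system is at stage $1$, with $L=x$ and $R$ empty. We claim that if $A$ is at stage $k<n$, then $[A]$ is a linear combination of systems at stage $k+1$.

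The word $uv$ is nonempty, and contains both occurrences of each of its letters. If $u$ or $v$ is empty, then $A$ is split and there is nothing to prove. Otherwise, we assign the displayed occurrence of $x$ to one of $L$ and $R$. If $x$ is even, we assign it to the word containing the other occurrence of $x$. If $x$ is odd, we assign it to the opposite word. After reading the whole word backwards if necessary, we may assume that it is assigned to $L$.

Suppose that $u$ has length $\geq2$, and apply \eqref{eq:relation} to the diagonal $e$ that cuts off $u$. Every arc $y$ that straddles $e$ has its second occurrence in $v$. So $A_y$ has a word
$$(L\,e\,x)\,u'\,e\,v'\,R.$$
Neither $x$ nor any of the $k-1$ earlier arcs straddles $e$, so their parities are unchanged. Thus $A_y$ is at stage $k+1$, with $Lex$ in place of $L$ and $e$ in place of $x$. If $u$ is a single letter $e$, then the word of $A$ already has this form. This proves the claim.

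It remains to treat a system $A$ at stage $n$. Here $u$ and $v$ are empty. Assigning $x$ as above, we obtain a word $LR$ in which the odd arcs are exactly those that occur in both $L$ and $R$. There is at least one odd arc, because $t\neq0$. If $L$ or $R$ has length one, then there is exactly one odd arc, and it is distinguished. Otherwise, the diagonal separating $L$ from $R$ is distinguished by \eqref{eq:class}, and it belongs to every system on the right hand side of \eqref{eq:relation}.
\end{proof}

\subsection{Chains}\label{subsec:chains}

Let $e$ be a distinguished arc, and let $\Sigma_e$ be the compact surface obtained by cutting $S$ along $e$. It is connected because $t\neq0$. It is orientable, since in the nonorientable case every one-sided loop meets $e$. Its boundary is the union of two copies of $e$. Choose one of them and call it $e_+$. Also choose an orientation of $\Sigma_e$, taking the one induced from $S$ if $S$ is orientable.

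If $A$ is a cut system containing $e$, then its polygon is oriented by $\Sigma_e$. Reading in the positive direction and starting with $e_+$, we obtain a \emph{preferred word} for $A$.

\begin{defn}
The \emph{chain word} on the letters $x_1,\dots,x_m$ is
$$w(x_1,\dots,x_m)=x_1\,(x_2x_1)\,(x_3x_2)\cdots(x_mx_{m-1})\,x_m.$$
For $m=1$ this is $x_1x_1$. A \emph{chain based on $e$} is an ordered cut system $(x_1,\dots,x_n)$ with $x_1=e$ whose preferred word is $w(x_1,\dots,x_n)$.
\end{defn}

In the chain word, two distinct letters $x_i$ and $x_j$ alternate if and only if $|i-j|=1$.

\begin{prop}\label{prop:orbits}
Any two chains based on $e$ differ by an element of $K_t$. Any two chains, based on possibly different distinguished arcs, differ by an element of $\Gamma_t$.
\end{prop}
\begin{proof}
Consider two chains based on $e$. In both polygons, the two sides labelled $x_i$ for $i\geq 2$ are glued with opposite boundary directions, because $\Sigma_e$ is oriented. Also, in both polygons the boundary direction on each copy of $e$ is the one induced by $\Sigma_e$. So there is an orientation preserving homeomorphism of polygons that matches the preferred words, respects the gluings, and is the identity on both copies of $e$. It descends to a homeomorphism of $\Sigma_e$ fixing the boundary pointwise. By the Dehn--Lickorish theorem \cite[Chapter 4]{FM}, this homeomorphism is isotopic relative to the boundary to a product of Dehn twists in $\Sigma_e$. These twists lie in $K_t$.

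For the second statement, observe that the gluing of the sides labelled $x_1$ is also determined: it reverses the boundary direction if and only if $S$ is orientable. So for any two chains, matching the polygons gives a homeomorphism of $(S,p)$, which preserves the orientation if $S$ is orientable. It takes a distinguished arc to a distinguished arc, and therefore fixes $t$.
\end{proof}

The next statement is a version, relative to $e$, of the reduction used in \cite{CFP,MSS}. We keep track of which relations are used.

\begin{prop}\label{prop:straighten}
Let $\Psi$ be an alternating function, with values in an abelian group, on the ordered cut systems that contain $e$. Suppose that
\begin{enumerate}
\item $\Psi(A)=\sum_{y\text{ straddles }f}\Psi(A_y)$ for every diagonal $f$ that is straddled by at least one arc, but not by $e$,
\item $\Psi$ vanishes on split systems,
\item $\Psi$ vanishes on chains based on $e$.
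\end{enumerate}
Then $\Psi=0$.
\end{prop}
\begin{proof}
We show by downward induction on $k$ that $\Psi(A)=0$ whenever the preferred word of $A$ has the form
$$x_1\,(x_2x_1)\cdots(x_kx_{k-1})\,u\,x_k\,v.$$
For $k=1$, this includes every $A$. For $k=n$, the system is a chain up to order, and (3) applies.

Let $k<n$. If $u$ is empty, or if no arc occurs in both $u$ and $v$, then $A$ is split and (2) applies. If $u$ is a single letter, then the word already has the required form for $k+1$. Otherwise, apply (1) to the diagonal $f$ that cuts off $u$. Each $A_y$ has preferred word
$$x_1\,(x_2x_1)\cdots(x_kx_{k-1})\,(f x_k)\,u'\,f\,v',$$
so $\Psi(A_y)=0$ by induction.
\end{proof}

\section{Counting nondegenerate flags}\label{sec:flags}

We define a symmetric bilinear form on $H$ by
$$\beta(x,y)=\begin{cases}x\cdot y&\text{if $S$ is nonorientable,}\\ x\cdot y+(x\cdot t)(y\cdot t)&\text{if $S$ is orientable.}\end{cases}$$
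It is invariant under $\Gamma_t$, and in both cases $\beta(x,x)=x\cdot t$.

\begin{defn}
A linearly independent sequence $(v_1,\dots,v_m)$ in $H$ is \emph{admissible} if $\beta$ is nondegenerate on the span of $v_1,\dots,v_i$ for every $i\leq m$. We put
$$\phi(v_1,\dots,v_m)=\sum_{\substack{\sigma\in S_m\\ (v_{\sigma(1)},\dots,v_{\sigma(m)})\text{ admissible}}}\sgn(\sigma)\ \in\bbZ.$$
For an ordered cut system $A=(a_1,\dots,a_n)$, we define $\Phi(A)=\phi(a_1^*,\dots,a_n^*)$.
\end{defn}

The function $\Phi$ is alternating and $\Gamma_t$ invariant. It satisfies most of the relations \eqref{eq:relation}. The proof is the cancellation that gives the usual relation among apartments in a Tits building (compare \cite{AR}).

\begin{prop}\label{prop:additive}
Let $e$ be a diagonal of $A$ that is straddled by at least one arc. Then
$$\Phi(A)=\sum_{y\text{ straddles }e}\Phi(A_y).$$
\end{prop}
\begin{proof}
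Call an ordered basis $(b_1,\dots,b_n)$ of $H$ \emph{good} if its dual basis is admissible. The span of the first $i$ dual vectors is the annihilator of $b_{i+1},\dots,b_n$. So being good depends only on the spans of the terminal segments $b_{i+1},\dots,b_n$.

Write $A=(a_1,\dots,a_n)$ and $a_0=e$. Let $I\subseteq\{0,\dots,n\}$ consist of $0$ and the indices of the arcs that straddle $e$. Then $|I|\geq2$, and $\sum_{i\in I}a_i=0$ by \eqref{eq:class}. From the definitions,
$$\Phi(A)-\sum_{y\text{ straddles }e}\Phi(A_y)=\sum_\sigma\sgn(\sigma),$$
where $\sigma$ runs over the permutations of $\{0,\dots,n\}$ such that $\sigma(0)\in I$ and $(a_{\sigma(1)},\dots,a_{\sigma(n)})$ is good.

Given such a $\sigma$, let $j\geq1$ be minimal with $\sigma(j)\in I$, and interchange $\sigma(0)$ and $\sigma(j)$. A terminal segment that starts after position $j$ is unchanged. A terminal segment that includes position $j$ contains all but one of the $a_i$ with $i\in I$, both before and after the interchange. Since these vectors sum to zero, its span is unchanged. We have therefore defined a sign reversing involution on the terms of the sum.
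\end{proof}

Let $J_m$ be the $m\times m$ matrix over $\bbF_2$ with ones in position $(1,1)$ and in the positions $(i,j)$ with $|i-j|=1$, and zeros elsewhere. We have $\det J_1=\det J_2=1$ and $\det J_m=\det J_{m-2}$, so $J_m$ is always invertible.

\begin{prop}\label{prop:chainvalue}
If the Gram matrix of $\beta$ on $v_1,\dots,v_m$ is $J_m$, then $\phi(v_1,\dots,v_m)=1$. In particular, $\Phi(C)=1$ for every chain $C$.
\end{prop}
\begin{proof}
The given order is admissible. Suppose that an order begins with $v_1,\dots,v_i,v_k$, where $i\geq0$ and $k>i+1$. Then $v_k$ is orthogonal to itself and to the preceding vectors, so the order is not admissible. Hence no other order is admissible.

In a chain, $x_1$ is the only odd arc, and distinct chords $x_i^*$ and $x_j^*$ have intersection number one exactly when $|i-j|=1$. So the Gram matrix of $\beta$ on the chords is $J_n$.
\end{proof}

It remains to evaluate $\Phi$ on split systems. For $0<j<n$, put
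$$b(n,j)=\begin{cases}0&\text{if $n$ is even and $j$ is odd,}\\[2pt] \dbinom{\lfloor n/2\rfloor}{\lfloor j/2\rfloor}&\text{otherwise.}\end{cases}$$
If $n$ is odd, then $b(n,1)=1$. For $m\geq2$, the greatest common divisor of the numbers $\binom mh$ with $0<h<m$ is $\ell$ if $m$ is a power of the prime $\ell$, and is $1$ otherwise \cite{Ram}. Therefore
\begin{equation}\label{eq:gcd}
d(n)=\gcd\{b(n,j):0<j<n\}.
\end{equation}

\begin{prop}\label{prop:splitvalue}
Let $A=(a_1,\dots,a_n)$ be a split system with word $uv$, where $a_1,\dots,a_j$ occur only in $u$ and the other arcs occur only in $v$. Then
$$\Phi(A)=b(n,j)\,\phi(a_1^*,\dots,a_j^*)\,\phi(a_{j+1}^*,\dots,a_n^*).$$
If $A$ contains a distinguished arc, then $\Phi(A)=0$.
\end{prop}
\begin{proof}
Let $H'$ and $H''$ be the spans of the two sets of chords. They are orthogonal for the intersection form. An order on all of the chords is given by an order on each set, together with a shuffle. Call a shuffle \emph{paired} if, for every $k\leq n/2$, the positions $2k-1$ and $2k$ are filled from the same set. There are $b(n,j)$ paired shuffles, and all of them are even permutations.

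Suppose that $S$ is nonorientable. Then $H'$ and $H''$ are orthogonal for $\beta$. So an order is admissible if and only if the two induced orders are, whatever the shuffle. The shuffles that are not paired cancel, by interchanging the first two positions $2k-1,2k$ that are filled from different sets. This gives the formula.

Suppose that $S$ is orientable. For a subspace $U\subseteq H$, write $\rad U$ for the radical of the intersection form on $U$, and write $\theta(x)=x\cdot t$. Since $\beta(x,x)=\theta(x)$, the radical of $\beta|_U$ is $\rad U\cap\ker\theta$. Thus $\beta|_U$ is nondegenerate if and only if $\theta$ is injective on $\rad U$. When this holds, $\rad U$ is zero if $\dim U$ is even and is a line if $\dim U$ is odd, because the intersection form is alternating. For $U'\subseteq H'$ and $U''\subseteq H''$ we have $\rad(U'\oplus U'')=\rad U'\oplus\rad U''$. It follows that $\beta$ is nondegenerate on $U'\oplus U''$ if and only if it is nondegenerate on both summands and their dimensions are not both odd. So an order is admissible if and only if the two induced orders are admissible and the shuffle is paired. This gives the formula again.

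Finally, if $A$ contains a distinguished arc, then that arc is the only odd one. So one of the two sets consists of chords with $\beta(a^*,a^*)=0$, and it has no admissible order.
\end{proof}

\section{The $\Gamma_t$ action on $\St$}

We now combine the last two sections to compute the coinvariants.

\begin{prop}\label{prop:evaluate}
Let $e$ be a distinguished arc, with choices as in \S\ref{subsec:chains}, and let $A$ be an ordered cut system containing $e$. If $\Phi(A)\neq0$, then there exists a chain based on $e$. If $C$ is any chain based on $e$, then
$$[A]=\Phi(A)[C]\quad\text{in }H_0(K_t,\St).$$
\end{prop}
\begin{proof}
On cut systems containing $e$, the function $\Phi$ satisfies conditions (1) and (2) of Proposition \ref{prop:straighten}, by Propositions \ref{prop:additive} and \ref{prop:splitvalue}. If there were no chain based on $e$, then it would also satisfy (3), and so it would vanish.

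The function $A\mapsto[A]$ satisfies (1) and (2) by Proposition \ref{prop:presentation}. Hence so does $\Psi(A)=[A]-\Phi(A)[C]\in H_0(K_t,\St)$. By Propositions \ref{prop:orbits} and \ref{prop:chainvalue}, $\Psi$ also satisfies (3). Thus $\Psi=0$.
\end{proof}

To obtain a relation, we construct a split system that has a distinguished diagonal.

\begin{prop}\label{prop:kill}
Let $C$ be a chain, and let $0<j<n$. Then $b(n,j)[C]=0$ in $H_0(K_t,\St)$.
\end{prop}
\begin{proof}
The subgroup $K_t$ is normal in $\Gamma_t$, so $\Gamma_t$ acts on $H_0(K_t,\St)$. By Proposition \ref{prop:orbits}, it is enough to prove the statement for a single chain. We may assume that $b(n,j)\neq0$. In particular, $j$ and $n-j$ are even if $S$ is orientable.

Label the sides of a $2n$-gon by the reverse of $w(y_1,\dots,y_j)$, followed by $w(z_1,\dots,z_{n-j})$. Glue the sides with the same label, reversing the boundary direction, with one exception: if $S$ is nonorientable, glue the pair labelled $y_1$ and the pair labelled $z_1$ so as to preserve the boundary direction. We obtain a closed connected surface $X$, which is orientable if and only if $S$ is.

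The intersection matrix of the $n$ chords of $X$ is block diagonal. In the nonorientable case, its blocks are $J_j$ and $J_{n-j}$. In the orientable case, they are the adjacency matrices of two paths, each with an even number of vertices. In both cases the matrix is invertible over $\bbF_2$, so $\dim H_1(X,\bbF_2)\geq n$. On the other hand, if the corners of the polygon map to $k$ points of $X$, then this dimension is $n+1-k$. Hence $k=1$ and $X$ is homeomorphic to $S$.

We therefore obtain a split cut system
$$A=(y_1,\dots,y_j,z_1,\dots,z_{n-j})$$
on $(S,p)$, and we may assume that its odd arcs are $y_1$ and $z_1$. In the nonorientable case this is automatic, because $y_1^*$ and $z_1^*$ are the only one-sided chords. In the orientable case it can be arranged, because $\Mod(S,p)$ acts transitively on $H-\{0\}$. The Gram matrices of $\beta$ on the two sets of chords are then $J_j$ and $J_{n-j}$. By Propositions \ref{prop:chainvalue} and \ref{prop:splitvalue}, we have $\Phi(A)=b(n,j)$.

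The word of $A$ contains the subword $y_1z_1$, at the place where its two halves meet. Let $e$ be the diagonal that cuts off this subword. Its class is $y_1+z_1=t$, so it is distinguished. By Proposition \ref{prop:additive},
$$\Phi(A_{y_1})+\Phi(A_{z_1})=b(n,j)\neq0.$$
So by Proposition \ref{prop:evaluate} there is a chain $C$ based on $e$. Since $A$ is split, in $H_0(K_t,\St)$ we have
$$0=[A]=[A_{y_1}]+[A_{z_1}]=\big(\Phi(A_{y_1})+\Phi(A_{z_1})\big)[C]=b(n,j)[C],$$
as desired.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\St'\subseteq\St$ be the subgroup generated by all chains. For each distinguished arc $e$, apply Proposition \ref{prop:straighten} to the function $A\mapsto[A]\in\St/\St'$. This shows that $\St'$ contains every cut system with a distinguished arc. So $\St'=\St$ by Proposition \ref{prop:fold}.

The chains form a single $\Gamma_t$ orbit by Proposition \ref{prop:orbits}, which proves (1). Part (2) follows from Proposition \ref{prop:kill} and \eqref{eq:gcd}.

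By (1) and (2), the group $H_0(\Gamma_t,\St)$ is cyclic of order dividing $d(n)$. Consider the reduction of $\Phi$ modulo $d(n)$. It satisfies the relation \eqref{eq:relation} when the sum is nonempty, by Proposition \ref{prop:additive}. It also satisfies it when the sum is empty, by Proposition \ref{prop:splitvalue} and \eqref{eq:gcd}. So it defines a homomorphism $H_0(\Gamma_t,\St)\to\bbZ/d(n)$. Chains exist by the proof of Proposition \ref{prop:kill}, and each of them maps to $1$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consequences}]
For the first part, take $S=N_g$, so that $n=g$, and take $G=\cT_g$. This subgroup has index two in $\Mod(N_g)$ \cite{Lickorish}. A nontrivial Dehn twist acts on $\Teich(S)$ as a translation in one Fenchel--Nielsen twist coordinate, so $G$ preserves the orientation. The generators of $K_t$ are Dehn twists supported away from $p$, so $K_t\subseteq\tilde G$. By Theorem \ref{mainthm}(2) we have $H_0(\tilde G,\St)\otimes\bbQ=0$, and Proposition \ref{prop:duality} gives $H^{2g-5}(\cT_g,\bbQ)=0$. Restriction to a finite index subgroup is injective in rational cohomology, so the same holds for $\Mod(N_g)$.

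For the second part, take $S$ orientable of genus $g$, so that $n=2g$, and let $G$ be the stabilizer of $t$. Then $G$ is the orbifold fundamental group of $\cR_g$, it acts holomorphically on $\Teich(S)$, and $\tilde G=\Gamma_t$. By Theorem \ref{mainthm} and Proposition \ref{prop:duality}, we have $H^{4g-5}(\cR_g,\bbQ)=0$. It follows that $H^{4g-5}(\cM_g,\bbQ)=0$ as well.

Spin structures on $S$ correspond equivariantly to quadratic forms on $H$ refining the intersection form \cite{Johnson}. Let $\cQ$ be the set of these forms. We use the classical isomorphism of permutation representations (see \cite{Inglis})
$$\bbQ[\cQ]\to\bbQ[H],\qquad q\mapsto\sum_{x\in H}(-1)^{q(x)}[x].$$
This map is clearly equivariant. It is invertible because $\cQ$ is a torsor over the dual of $H$, so that its matrix is the character table of $H$ multiplied by a diagonal matrix of signs. The orbits of $\Mod(S)$ on $\cQ$ are the even forms and the odd forms, and its orbits on $H$ are $\{0\}$ and $H-\{0\}$. By Shapiro's lemma,
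$$H^{4g-5}(\cS_g^+,\bbQ)\oplus H^{4g-5}(\cS_g^-,\bbQ)\cong H^{4g-5}(\cM_g,\bbQ)\oplus H^{4g-5}(\cR_g,\bbQ),$$
and we have shown that the right hand side vanishes.
\end{proof}

\end{document}
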